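\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\QNA}{QNA}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[On the approximation by quasi norm attaining operators]
{On the approximation by quasi norm attaining operators: a short proof from dentability}
\author{Claude}
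\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Choi, Jung and Mart\'in proved that every strong Radon-Nikod\'ym operator
is a limit of operators which uniquely quasi attain their norm. They deduced
this from the Bourgain-Stegall optimization principle. We give a short
self-contained proof which uses only the definition of dentability, applied to
an explicit union of balls, and Baire's theorem. The same argument covers all
Radon-Nikod\'ym operators, and it gives Bourgain's theorem on absolutely
strongly exposing operators.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are non-zero Banach spaces, both real or both complex.
The symbols $B_X$, $S_X$ and $X^*$ stand for the closed unit ball, the unit
sphere and the dual of $X$. The space of bounded linear operators from $X$ to
$Y$ is $\Lin(X,Y)$, and $\T$ is the set of scalars of modulus one. A
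\emph{slice} of a bounded set $E\subseteq X$ is a nonempty set of the form
$\{z\in E\colon \re h(z)>\alpha\}$, where $h\in S_{X^*}$ and $\alpha\in\R$. The
set $E$ is \emph{dentable} if it has slices of arbitrarily small diameter. The
space $X$ has the \emph{Radon-Nikod\'ym property} (RNP) if all its nonempty
bounded subsets are dentable.

Lindenstrauss \cite{Lin} showed that norm attaining operators need not be dense
in $\Lin(X,Y)$. Bourgain \cite{Bou} proved that they are dense when $X$ has the
RNP, while by an example of Gowers \cite{Gow} the RNP of $Y$ is not enough. For
the following weaker notion, the RNP of either space suffices.

\begin{definition}[\cite{CCJM}]
An operator $T\in\Lin(X,Y)$ \emph{quasi attains its norm}, written
$T\in\QNA(X,Y)$, if $\overline{T(B_X)}$ contains a vector of norm $\|T\|$.
\end{definition}

Call $T$ a \emph{strong RNP operator} if every nonempty subset of
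$\overline{T(B_X)}$ is dentable. The main theorem of G.~Choi, Y.~S.~Choi, Jung
and Mart\'in \cite[Theorem~3.1]{CCJM} approximates such operators by elements of
$\QNA(X,Y)$ whose extremal value is unique in a strong sense. We refer to
\cite{CDFJM} for later developments. The purpose of this note is to give an
elementary proof of that theorem.

The proof in \cite{CCJM} is brief because its difficult part is the
Bourgain-Stegall optimization principle \cite[Theorem~14]{Ste}, which is quoted.
There are three usual ways to obtain results of this kind from dentability.
\begin{enumerate}
\item[(a)] One argues by contradiction, builds an infinite sequence of sets of
almost maximizers, and extracts a non-dentable set from their convex hulls by a
limiting procedure; see \cite{Bou} and \cite[Chapter~5]{Phe}.
\item[(b)] One combines the Bishop-Phelps theorem, the Asplund-Bourgain-Namioka
superlemma and a lemma on almost parallel hyperplanes; see
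\cite[Chapter~3]{Bourgin} and \cite[Section~2]{GR}.
\item[(c)] One proves that conjugate convex functions are generically Fr\'echet
differentiable, and then dualizes; see \cite{Las}.
\end{enumerate}
Other treatments of the principle can be found in \cite{FF,LR}.

We replace all of this by one observation. Given a positive bounded function
$\varphi$ on $B_X$, place at each $x\in B_X$ the ball of radius $\varphi(x)^2/2$.
Then \emph{every} slice of the union of these balls contains a translate of a set
of almost maximizers of a linear perturbation of $\varphi$. The proof consists of
completing a square. Small slices thus give small sets of almost maximizers at
once.

To the best of our knowledge this observation, Lemma~\ref{lemma:balls} below, is
new, although thickening a set by balls is an old device in the study of
dentability \cite{DP,HM}. The rest of the argument follows known lines. The
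category argument is the standard one in this subject (see \cite{Bou,Phe}), and
the final rank-one perturbation is that of Stegall \cite{Ste}, which is also used
in \cite{CCJM}.

Section~\ref{section:main} contains the whole proof. In
Section~\ref{section:further} we record two further results which it gives, and
Section~\ref{section:remarks} comments on the method.

\section{The main result: a proof from dentability}\label{section:main}

Here is \cite[Theorem~3.1]{CCJM}, together with the information on the rank of the
perturbation given in \cite[Remark~3.4]{CCJM}.

\begin{theorem}\label{theorem:main}
For every strong RNP operator $T\in\Lin(X,Y)$ and every $\eps>0$, there is
$S\in\QNA(X,Y)$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $\|S-T\|<\eps$, and $S-T$ has rank at most one.
\item[\textup{(ii)}] There is $z_0\in\overline{S(B_X)}$ with $\|z_0\|=\|S\|$ such
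that, for every $(x_n)\subseteq B_X$ with $\|Sx_n\|\to\|S\|$, one has
$S(\theta_nx_n)\to z_0$ for suitable $\theta_n\in\T$. Consequently, a subsequence
of $(Sx_n)$ converges to $\theta_0z_0$ for some $\theta_0\in\T$.
\end{enumerate}
\end{theorem}

The proof rests on a lemma which holds in every Banach space. For a bounded
function $\varphi\colon B_X\to\R$ and $\delta>0$, put
\[
M(\varphi,\delta)=\{x\in B_X\colon \varphi(x)>\sup\varphi-\delta\}.
\]
A sequence $(x_n)\subseteq B_X$ is \emph{maximizing} for $\varphi$ if
$\varphi(x_n)\to\sup\varphi$.

\begin{lemma}\label{lemma:balls}
Let $\varphi\colon B_X\to\R$ be bounded and let $r>0$. There is a nonempty bounded
set $E\subseteq X$ such that every slice of $E$ contains a translate of
$M(\varphi+\re g,\delta)$ for some $g\in rB_{X^*}$ and some $\delta>0$.
\end{lemma}

\begin{proof}
Adding a constant to $\varphi$, we may assume that $\varphi\geq 1/r$. Let
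\[
E=\bigl\{x+w\colon x\in B_X,\ w\in X,\ \|w\|\leq\tfrac12\varphi(x)^2\bigr\},
\]
and let $V=\{z\in E\colon\re h(z)>\alpha\}$ be a slice, with $\|h\|=1$. Put
$\psi=\frac12\varphi^2+\re h$ on $B_X$. Then
$m:=\sup\psi=\sup_E\re h>\alpha$. Take a maximizing sequence $(v_n)$ for $\psi$
such that $\varphi(v_n)$ converges, say to $a\geq1/r$. Set $g=h/a\in rB_{X^*}$,
and fix $w\in X$ with
\[
\|w\|<\tfrac12a^2\qquad\text{and}\qquad \re h(w)>\tfrac12a^2-(m-\alpha).
\]
Completing the square gives
\begin{equation}\label{eq:square}
a\,(\varphi+\re g)-\tfrac12a^2=\psi-\tfrac12(\varphi-a)^2 .
\end{equation}
The right-hand side is at most $m$ and tends to $m$ along $(v_n)$, so its supremum
is $m$. Hence it tends to $m$ along any maximizing sequence $(x_n)$ for
$\varphi+\re g$. This forces $\psi(x_n)\to m$ and $\varphi(x_n)\to a$, that is,
\[
\tfrac12\varphi(x_n)^2\to\tfrac12a^2\qquad\text{and}\qquad
\re h(x_n)\to m-\tfrac12a^2 .
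\]
By the choice of $w$, for large $n$ we have $x_n+w\in E$ and
$\re h(x_n+w)>\alpha$, so $x_n+w\in V$. Therefore
$M(\varphi+\re g,1/n)+w\subseteq V$ for some $n$, since otherwise we could pick a
maximizing sequence with $x_n+w\notin V$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
\emph{Step 1: small slices.} We use the hypothesis only through the following
property.
\begin{itemize}
\item[(D)] For every nonempty bounded $E\subseteq X$ and every $\eta>0$, some slice
$V$ of $E$ satisfies $\diam T(V)<\eta$.
\end{itemize}
To check it, note that $T(E)$ lies in a multiple of $T(B_X)$, so it has a slice
$W=\{y\in T(E)\colon\re y^*(y)>\beta\}$ with $\diam W<\eta$. The set
$V=\{z\in E\colon\re y^*(Tz)>\beta\}$ satisfies $T(V)=W$ and is a slice of $E$. (If
$y^*\circ T=0$, then $V=E$, which is a slice of itself because it is bounded.)

\smallskip
\emph{Step 2: choice of a functional.} For $g\in X^*$ and $k\in\N$, let
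\begin{gather*}
\varphi_g(x)=\|Tx\|+\re g(x)\qquad(x\in B_X),\\
G_k=\bigl\{g\in X^*\colon \diam T\bigl(M(\varphi_g,\delta)\bigr)<1/k
\text{ for some }\delta>0\bigr\}.
\end{gather*}
Each $G_k$ is open, because $M(\varphi_{g'},\delta/3)\subseteq M(\varphi_g,\delta)$
whenever $\|g'-g\|<\delta/3$. It is also dense. Indeed, given $g_0\in X^*$ and
$r>0$, let $E$ be the set which Lemma~\ref{lemma:balls} provides for
$\varphi_{g_0}$ and $r$. By (D), it has a slice $V$ with $\diam T(V)<1/k$. This
slice contains a translate of some $M(\varphi_{g_0+g},\delta)$ with $\|g\|\leq r$,
and so $g_0+g\in G_k$.

By Baire's theorem, there is $g\in\bigcap_kG_k$ with $\|g\|<\eps$. The nonempty
closed sets $\overline{T(M(\varphi_g,\delta))}$ decrease as $\delta\downarrow0$ and
their diameters tend to $0$, so they have a common point $y_0$, and
\begin{equation}\label{eq:limit}
Tx_n\to y_0\quad\text{for every maximizing sequence $(x_n)$ for $\varphi_g$.}
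\end{equation}

\smallskip
\emph{Step 3: the operator.} Write $y_0=\|y_0\|u$ with $u\in S_Y$, and define
\[
Sx=Tx+g(x)u\qquad(x\in X).
\]
Then (i) holds. Put $p(x)=\|Tx\|+|g(x)|$, so that $\|Sx\|\leq p(x)$. Since
$p(x)=\max_{\theta\in\T}\varphi_g(\theta x)$, the functions $p$ and $\varphi_g$
have the same supremum $s$ on $B_X$. In particular, $\|S\|\leq s$.

Let $(x_n)$ be any maximizing sequence for $p$, and choose $\theta_n\in\T$ with
$g(\theta_nx_n)=|g(x_n)|$. Then $(\theta_nx_n)$ is maximizing for $\varphi_g$. By
\eqref{eq:limit}, $T(\theta_nx_n)\to y_0$, and hence
$g(\theta_nx_n)=p(x_n)-\|Tx_n\|\to s-\|y_0\|$. Thus
\[
S(\theta_nx_n)\to y_0+(s-\|y_0\|)u=su=:z_0 .
\]
It follows that $z_0\in\overline{S(B_X)}$ and $\|S\|=s=\|z_0\|$, so
$S\in\QNA(X,Y)$. Finally, every $(x_n)\subseteq B_X$ with $\|Sx_n\|\to\|S\|$ is
maximizing for $p$, so the computation above applies to it. This proves (ii), whose
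last assertion follows from the compactness of $\T$.
\end{proof}

\section{Further results}\label{section:further}

Operators with property (D) are called \emph{dentable} in \cite{GR}. By a theorem
of Re\u{\i}nov, they are exactly the Radon-Nikod\'ym operators (see
\cite[Section~2]{GR}); this identification is not needed in our proofs. Since
Steps 2 and 3 use nothing about $T$ except (D), we have proved the following.

\begin{corollary}\label{corollary:dentable}
The conclusion of Theorem~\ref{theorem:main} holds for every $T\in\Lin(X,Y)$ with
property \textup{(D)}.
\end{corollary}

If $X$ has the RNP, then every operator on $X$ satisfies (D). Such an operator need
not be strong RNP, as a quotient map from $\ell_1$ onto $c_0$ shows. For this
reason, the cases in which $X$ or $Y$ has the RNP require separate arguments in
\cite[Corollary~3.10]{CCJM}, whereas Corollary~\ref{corollary:dentable} contains
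both. We mention that for the zero function in place of $\|Tx\|$, the genericity
statement of Step 2 is a case of a theorem on strongly slicing functionals in
\cite[Section~2]{GR}, which is proved there by route (b).

When $X$ has the RNP, the proof also gives Bourgain's theorem
\cite[Theorem~5]{Bou} for the unit ball, in the rank-one form due to Stegall
\cite{Ste}.

\begin{corollary}
Suppose that $X$ has the RNP, and let $T\in\Lin(X,Y)$ and $\eps>0$. There are
$S\in\Lin(X,Y)$ satisfying \textup{(i)} and $x_0\in B_X$ such that, for every
$(x_n)\subseteq B_X$ with $\|Sx_n\|\to\|S\|$, one has $\theta_nx_n\to x_0$ for
suitable $\theta_n\in\T$.
\end{corollary}

\begin{proof}
In Step 2, define $G_k$ by the condition $\diam M(\varphi_g,\delta)<1/k$, and use
the dentability of $E$ in place of (D). We obtain $g$ with $\|g\|<\eps$ such that
all maximizing sequences for $\varphi_g$ converge to the same point $x_0\in B_X$.
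Now carry out Step 3 with $y_0=Tx_0$. The sequence $(\theta_nx_n)$ found there is
maximizing for $\varphi_g$, so it converges to $x_0$.
\end{proof}

\section{Remarks and a question}\label{section:remarks}

\subsection{The role of the square}
It would be more natural to use balls of radius $\varphi(x)$ in
Lemma~\ref{lemma:balls}, since the supremum of $\re h$ over their union is
$\sup(\varphi+\re h)$ for every $h\in S_{X^*}$. However, different almost
maximizers could then carry balls of different radii, and no single translation
would serve for all of them. For instance, let $X=\R$ and $\varphi(x)=2-|x|$. The
union is $[-2,2]$, which has small slices, but $\varphi(x)+x$ is maximal on the whole
of $[0,1]$. The term $(\varphi-a)^2$ in \eqref{eq:square} removes this obstacle by
forcing the radii to converge.

\subsection{The scope of the method}
The set $E$ is not contained in $B_X$. This is harmless here, because $T(B_X)$
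absorbs $T(E)$. The optimization principle of \cite{Ste} is valid on closed bounded
convex sets with the RNP which need not be balanced, and we have not reproved it in
that generality. Theorem~\ref{theorem:main} does not require it.

\begin{problem}
Is there a variant of Lemma~\ref{lemma:balls} which gives an equally short proof of
the Bourgain-Stegall principle on an arbitrary closed bounded convex set with the
RNP?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain, \emph{On dentability and the Bishop-Phelps property},
Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem{Bourgin} R.~D.~Bourgin, \emph{Geometric Aspects of Convex Sets with the
Radon-Nikod\'ym Property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{CCJM} G.~Choi, Y.~S.~Choi, M.~Jung and M.~Mart\'in, \emph{On quasi norm
attaining operators between Banach spaces}, arXiv:2004.11025 (2020).

\bibitem{CDFJM} G.~Choi, H.~del R\'io, A.~Fovelle, M.~Jung and M.~Mart\'in,
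\emph{Range strongly exposing operators between Banach spaces}, arXiv:2503.18581
(2025).

\bibitem{DP} W.~J.~Davis and R.~R.~Phelps, \emph{The Radon-Nikod\'ym property and
dentable sets in Banach spaces}, Proc. Amer. Math. Soc. \textbf{45} (1974),
119--122.

\bibitem{FF} M.~Fabian and C.~Finet, \emph{On Stegall's smooth variational
principle}, Nonlinear Anal. \textbf{66} (2007), 565--570.

\bibitem{GR} L.~Garc\'ia-Lirola and M.~Raja, \emph{Maps with the Radon-Nikod\'ym
property}, arXiv:1612.08585 (2016).

\bibitem{Gow} W.~T.~Gowers, \emph{Symmetric block bases of sequences with large
average growth}, Israel J. Math. \textbf{69} (1990), 129--151.

\bibitem{HM} R.~E.~Huff and P.~D.~Morris, \emph{Geometric characterizations of the
Radon-Nikod\'ym property in Banach spaces}, Studia Math. \textbf{56} (1976),
157--164.

\bibitem{Las} M.~Lassonde, \emph{Asplund spaces, Stegall variational principle and
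the RNP}, Set-Valued Var. Anal. \textbf{17} (2009), 183--193.

\bibitem{LR} M.~Lassonde and J.~P.~Revalski, \emph{Fragmentability of sequences of
set-valued mappings with applications to variational principles}, Proc. Amer. Math.
Soc. \textbf{133} (2005), 2637--2646.

\bibitem{Lin} J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel
J. Math. \textbf{1} (1963), 139--148.

\bibitem{Phe} R.~R.~Phelps, \emph{Convex Functions, Monotone Operators and
Differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

\bibitem{Ste} C.~Stegall, \emph{Optimization and differentiation in Banach spaces},
Linear Algebra Appl. \textbf{84} (1986), 191--211.

\end{thebibliography}

\end{document}
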